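\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{Completeness of solitonic solutions: an arbitrary localized perturbation of the condensate as a uniform limit of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing NLSE on a condensate. Zakharov and Gelash found a class of small localized perturbations that evolve as exact superregular solitonic solutions. Other perturbations were later shown to contain no solitons at all. We prove that, nevertheless, every localized perturbation of the condensate is a limit of regular solitonic solutions. The convergence is uniform on the whole line and on any finite interval of time. For a smooth perturbation it holds at the initial moment with any number of derivatives, and the poles can be taken arbitrarily close to the spectrum of the perturbation. If the perturbation is small, the approximating solutions are superregular. We also show that the uniform norm cannot be replaced by the mean-square norm.
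\end{abstract}

\section{Introduction}

Freak waves on deep water and in optical fibers are commonly attributed to the modulation instability of a plane wave. The standard model of this process is the focusing Nonlinear Schr\"odinger Equation (NLSE)
\begin{equation}\label{NLSE}
i\varphi_t-\tfrac12\varphi_{xx}-(|\varphi|^2-A^2)\varphi=0
\end{equation}
with the unstable condensate solution $\varphi=A$. The equation is integrable \cite{ZS72} and has many explicit solitonic solutions. We ask how much of the development of a localized perturbation these solutions can describe.

In 2012 V.~Zakharov and A.~Gelash \cite{GZ,ZG} called a solitonic solution \emph{regular} if it has the same phase at both spatial infinities, and \emph{superregular} if, in addition, it is a small perturbation of the condensate at some moment. They built such solutions from $N$ pairs of poles on opposite sides of the spectral cut. For fixed $N$, as the poles approach the cut, the perturbation becomes a sum of $N$ weak wave packets of a special shape. Superregular pairs were observed in 2015 by B.~Kibler et al.\ \cite{Kibler}.

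The generality of this scenario was soon disputed. In 2015 G.~Biondini and E.~Fagerstrom \cite{BF}, using the scattering theory of \cite{BK}, exhibited perturbations without discrete spectrum and concluded that the instability is carried by the continuous spectrum. In 2016 G.~Biondini and D.~Mantzavinos \cite{BM} showed that such perturbations develop into a universal oscillating wedge. The interaction of this wedge with solitons was described in \cite{Conforti,BLM}. In 2018 A.~Gelash \cite{Gelash} found superregular pairs numerically in random localized perturbations and left the role of the continuous spectrum open. Thus solitonic solutions are known to describe special perturbations, or one component of a general perturbation.

Approximation by solitons has mostly been studied on the zero background. D.~Lundina and V.~Marchenko \cite{LM} considered limits of reflectionless potentials on compact intervals. P.~Miller \cite{Miller} proved that soliton ensembles converge to a given pulse when the dispersion tends to zero; see also \cite{BJM}. Multisoliton models of breathers were constructed numerically in \cite{AGRS}. These results do not give approximation on the whole line for the fixed equation (\ref{NLSE}). For the condensate this distinction matters. A soliton with a pole near the cut generally has amplitude of order $A$, so a solution that is close to the condensate on a long interval need not be a small perturbation of it.

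In this article we prove that the solitonic solutions of \cite{GZ} are complete. Every continuous function that tends to $A$ at infinity is, uniformly on the whole line, a limit of regular solitonic solutions taken at $t=0$. For perturbations in $H^1$ the approximation persists for any prescribed finite time. No smallness, symmetry or spectral condition is imposed. In particular, a small perturbation with purely continuous spectrum is a limit of superregular solutions. The precise statements are Theorems~\ref{main} and~\ref{time} in \S\ref{sec:main}. In \S\ref{sec:L2} we show that the corresponding statement in $L^2$ is false.

The idea is to attach a long weak tail to the perturbation. The tail is made of halves of superregular solutions and almost cancels the reflection coefficient. A small dressing then removes the remainder. Several tools are borrowed. Half-solitons with a rational reflection coefficient were used in magnetic resonance by D.~Rourke and P.~Morris \cite{RM}. Steering all values of the spectral parameter at once is the ensemble control problem of N.~Khaneja and J.-S.~Li \cite{KL}. The semigroup argument of \S\ref{sec:sing} follows V.~Jurdjevic and H.~Sussmann \cite{JS}, and the subharmonic estimate of \S\ref{sec:L2} follows R.~Killip \cite{Killip}. The difficulty specific to our problem is the cut, where scattering is not unitary.

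\section{Solitonic profiles via dressing method}\label{sec:dress}

By scaling we put $A=1$. The spatial part of the Lax pair is
\begin{equation}\label{ZS}
\Psi_x=U\Psi,\qquad U=\lambda\sigma_3+u,\qquad
u=\begin{pmatrix}0&\varphi\\-\varphi^*&0\end{pmatrix},
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. For the condensate $U=U_0=\lambda\sigma_3+i\sigma_2$, and the continuous spectrum is the cross $\Sigma=i\R\cup[-1,1]$. We write $|\cdot|$ for the operator norm and
\[
\|\varphi\|_n=\max_{0\le j\le n}\sup_x|\partial_x^j\varphi|,\qquad
f^\sharp(\lambda)=f(-\lambda^*)^\dagger .
\]
Thus $U^\sharp=-U$. A matrix $\chi=I+\chi_1/\lambda+\cdots$ \emph{dresses} $\varphi$ into $\tilde\varphi$ if $\chi_x=\tilde U\chi-\chi U$. In this case
\begin{equation}\label{dress}
\tilde u=u+[\chi_1,\sigma_3],\qquad \tilde\varphi=\varphi-2(\chi_1)_{12}.
\end{equation}

We call a rational matrix $\chi(\lambda)$ \emph{inner} if $\chi(\infty)=I$, $\chi^\sharp\chi=I$, and $\chi$ has no poles in $\re\lambda\ge0$. We recall the basic facts of the dressing method \cite{ZS79,GZ}. Given distinct points $\lambda_1,\dots,\lambda_N$ in $\re\lambda>0$ and $N$ lines in $\C^2$, there is a unique inner matrix with determinant $\prod(\lambda-\lambda_j)/(\lambda+\lambda_j^*)$ whose kernels at the $\lambda_j$ are these lines. It is a product of factors
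\begin{equation}\label{factor}
I-\frac{2\re\lambda_j}{\lambda+\lambda_j^*}\,\Pi_j ,
\end{equation}
where the rank-one orthogonal projectors $\Pi_j$ depend smoothly on the lines. If the lines are spanned by solutions of (\ref{ZS}) at $\lambda=\lambda_j$, then $\chi$ dresses $\varphi$. The converse also holds. Indeed, a dressing matrix maps solutions to solutions, so a solution that lies in its kernel at one point lies there everywhere.

By a \emph{solitonic profile} we mean the result of such a dressing of a constant $e^{i\beta}$, with finitely many distinct $\lambda_j\notin\Sigma$. These are the $N$-solitonic solutions of \cite[\S\S3--4]{GZ} at $t=0$, up to a constant phase. The dressing matrix used there is $\chi/\det\chi$, so we keep the name \emph{poles} for the $\lambda_j$. As $x\to\pm\infty$ the kernels converge exponentially to eigenvectors of the constant matrix $U$. Hence the profile converges exponentially to constants, and comparison of the determinants of $U$ and $\tilde U=\chi U\chi^{-1}$ shows that they have modulus one. Letting the kernels evolve in $t$ gives a solution of (\ref{NLSE}) with bounded derivatives of all orders and with the same limits.

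We also need the Riemann--Hilbert problem with a small jump \cite{BC,Deift}. Let the contour be $\Sigma$ or a finite union of disjoint smooth closed curves, and let $V-I$ be small in $L^1\cap L^\infty$. Then there is a unique $R$ with $R_-=R_+V$ such that $R-I$ is the Cauchy integral of an $L^2$ function. It is given by a Neumann series. Both $R$ and $R_1=\lim_{\lambda\to+\infty}\lambda(R-I)$ depend analytically on $V$. If the curves are closed and $V$ is analytic and close to $I$ in a fixed neighborhood of them, then $R$ is a Lipschitz function of $V$ in the uniform norms.

\section{Scattering matrix on the condensate}\label{sec:scat}

Let $\Gamma$ be the union of the three open arcs $\Gamma_0=(0,1)$ and $\Gamma_\pm=\pm i(0,\infty)$. The arc $(-1,0)$ is recovered by symmetry. With principal branches we put
\[
s=\sqrt{1-\lambda^2},\qquad k=is,\qquad
\theta=\tfrac\pi2+i\operatorname{artanh}\lambda,\qquad E=e^{i\theta\sigma_1/2}.
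\]
These functions are analytic near $\Sigma\setminus\{\pm1\}$. The function $s$ is even in $\lambda$ and positive on $\Gamma$. Since $\cos\theta=\lambda/k$ and $\sin\theta=1/s$,
\[
U_0E=kE\sigma_3,\qquad \det E=1,\qquad E^\sharp=E^{-1},\qquad k^\sharp=-k .
\]
The matrix $E$ is unitary on $\Gamma_\pm$, while $|E|^2=(1+\lambda)/s$ on $\Gamma_0$.

Let $\PP$ be the class of smooth potentials equal to constants $e^{i\beta_\pm}$, $\beta_\pm\in\R$, for large $\pm x$. The Jost matrices $F^\pm$ are the solutions of (\ref{ZS}) equal to $e^{i\beta_\pm\sigma_3/2}Ee^{kx\sigma_3}$ for large $\pm x$. The scattering matrix is defined by $F^-=F^+S$. It belongs to $SL(2,\C)$ on $\Gamma_0$ and to $SU(2)$ on $\Gamma_\pm$. The matrices $F^\pm E^{-1}$ and $Z=ESE^{-1}$ are entire in $\lambda$. We measure the size of the Jost matrix by
\[
H(\varphi)=\sup_{x\in\R,\ \lambda\in\Gamma}|F^-(x,\lambda)|/|E(\lambda)| .
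\]

Suppose that the nonconstant part of $\psi\in\PP$ lies to the right of that of $\varphi\in\PP$. To \emph{attach} $\psi$ to $\varphi$ means to continue $\varphi$ by $\psi$, multiplied by the constant phase that makes them match. The result satisfies
\begin{equation}\label{attach}
S=S_\psi S_\varphi,\qquad H\le\max\{H(\varphi),\,H(\psi)\sup|S_\varphi|\}.
\end{equation}

From now on an integer $n\ge1$ is fixed. For a matrix function $X$ on $\Gamma$ with diagonal part $X^d$ and off-diagonal part $X^o$ we put
\begin{equation}\label{norm}
\|X\|_\omega=\sup_\Gamma\bigl(|X^d|+|X^o|/\omega\bigr),\qquad \omega=\frac{s}{(1+s)^{n+3}} .
\end{equation}
Since $\omega\le1$, this is a Banach algebra norm. It is invariant under multiplication by the group $\DD$ of continuous diagonal $SU(2)$-valued functions on $\Gamma$. To estimate it we must examine $\lambda\to1$ and $\lambda\to\infty$.

We begin with the branch point. Denote the nilpotent matrix $U_0(1)$ by $\Lambda=\sigma_3+i\sigma_2$. For any matrix $Z=Z_0I+\sum Z_j\sigma_j$,
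\begin{equation}\label{branch}
E^{-1}ZE=Z_0I+\frac{Z_2-i\lambda Z_3}{s}\,\sigma_3+Z_1\sigma_1-\frac{Z_3+i\lambda Z_2}{s}\,\sigma_2 .
\end{equation}
If $Z(1)$ commutes with $\Lambda$, then $Z_1$ and both numerators vanish at $\lambda=1$. Suppose also that $Z$ is analytic and $|Z-I|\le\delta$ in a fixed disc around $1$. Since $\lambda-1=O(s^2)$, the quantity under the supremum in (\ref{norm}) for $X=E^{-1}ZE-I$ is then $O(\delta)$ near $\lambda=1$.

The commutation condition can be restored by a small change of the potential. Take $\psi=(1+\rho)e^{i\vartheta}$, where $\rho$ and $\vartheta'$ are real and supported in a fixed unit interval. The gauge $e^{i\vartheta\sigma_3/2}$ turns $U$ into $U_0+i\rho\sigma_2-\frac i2\vartheta'\sigma_3$. To first order, and modulo complex multiples of $\Lambda$,
\begin{equation}\label{lin}
Z_\psi(1)-I\equiv-\int\bigl(\rho+\tfrac i2\vartheta'\bigr)(\sigma_3+2x\sigma_1)\,dx .
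\end{equation}
A suitable real four-dimensional space of smooth pairs $(\rho,\vartheta')$ is mapped by (\ref{lin}) onto $sl(2,\C)/\C\Lambda$. By the implicit function theorem, for every matrix $Z_*$ near $I$ there is a $\psi$ such that $Z_*Z_\psi(1)$ commutes with $\Lambda$ and $\|\psi-1\|_j\le C_j|[Z_*,\Lambda]|$ for all $j$. The same holds for the product $Z_\psi(1)Z_*$. We call $\psi$ a \emph{corrector}.

Now let $\lambda\to\infty$ along $\Gamma_+$ or $\Gamma_-$. The ratio $w=\Psi_2/\Psi_1$ of the components of a solution obeys
\begin{equation}\label{ric}
w_x=-2\lambda w-\varphi^*-\varphi w^2 .
\end{equation}
This equation has a unique formal solution $\sum_{j\ge1}w_j\lambda^{-j}$, whose coefficients are polynomials in $\varphi$, $\varphi^*$ and their derivatives. We call a solution \emph{slow} at $x$ if its ratio has this asymptotic expansion there. Partial sums of the series satisfy (\ref{ric}) to arbitrarily high order, and for imaginary $\lambda$ the flow of (\ref{ric}) rotates the Riemann sphere. Hence a solution that is slow at one point is slow at any other. The additional remainders depend only on the distance between the points and on bounds for $\varphi$ and its derivatives.

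Two slow solutions of unit length have Wronskian $O(|\lambda|^{-j})$ for every $j$. The first columns of $F^\pm$ are slow on $\Gamma_+$, and the second columns are slow on $\Gamma_-$. Therefore $S^o$ decreases faster than any power of $\lambda$. We shall combine such bounds with the elementary inequality
\begin{equation}\label{interp}
\min\{\delta,\,|\lambda|^{-4n-8}\}\le\delta^{3/4}|\lambda|^{-n-2}.
\end{equation}

\section{Superregular solutions with an arbitrary number of pairs}\label{sec:pairs}

We need superregular solutions whose smallness does not deteriorate as the number of poles grows. We obtain them from multisolitons on the zero background.

By a \emph{band} we mean a compact subarc of $\Gamma$. Fix a band and let $J$ be its image under $s$. If the band lies in $\Gamma_0$, fix $c\in[\frac12,2]$. Otherwise put $c=1$. In this section and the next, the constants in $O(\cdot)$ may depend on the band and on the order of a derivative, but on nothing else.

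Choose a disc $\Omega\supset J$ with real center whose closure lies in $0<\re s<1$ or in $\re s>1$. Its preimage in the $\lambda$-plane consists of two domains with disjoint closures: $\Omega_1$, which contains the band, and $\Omega_2=-\Omega_1$. Put
\[
r_0=\tfrac14\dist(J,\partial\Omega),\qquad \mathcal O=\{k:\dist(k,iJ)\ge2r_0\}.
\]

Let $G(k)$ be an inner matrix in the variable $k$. Assume that its determinant $B(k)$ has simple zeros $k_1,\dots,k_N$ with
\begin{equation}\label{mass}
\dist(k_j,iJ)\le r_0,\qquad \sum_j\re k_j=O(h),
\end{equation}
where $h$ is small. Let $G(x,k)$ be the inner matrix with kernels $e^{k_jx\sigma_3}\ker G(k_j)$. It dresses the zero potential, so $G(x,k)e^{kx\sigma_3}G(k)^{-1}$ is entire in $k$ and has determinant one. By (\ref{factor}), $G(x,k)=I+O(h)$ in $\mathcal O$ for all $x$. As $x\to\pm\infty$ the kernels tend to coordinate axes, so $G(x,k)$ has diagonal limits.

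With $C=\diag(c^{1/2},c^{-1/2})$ we define
\[
P(x,\lambda)=
\begin{cases}
EC\,G(x,k)\,C^{-1}E^{-1},&\lambda\in\Omega_1,\\
EC^{-1}G(x-x_0,k)\,CE^{-1},&\lambda\in\Omega_2 .
\end{cases}
\]
If the band lies in $\Gamma_0$, the map $\lambda\mapsto-\lambda^*$ interchanges the two domains, and we take $x_0=0$. Otherwise it preserves each of them, and $x_0$ is arbitrary. In both cases $P^\sharp P=I$.

Near the boundaries of $\Omega_{1,2}$ the matrix $P$ is analytic and equals $I+O(h)$. Let $R=I+O(h)$ solve the Riemann--Hilbert problem $R_{\rm out}=R_{\rm in}P$ on these boundaries. Put $M=RP$ inside the two domains and $M=R$ outside. Then $M$ is rational, and $M^\sharp M=I$ by uniqueness.

Inside the domains, $Me^{xU_0}$ is an analytic invertible matrix multiplied on the right by $P(0,\lambda)$. Hence $(M_x+MU_0)M^{-1}$ has no finite poles, and $M$ dresses the condensate into a potential $Q=1-2(M_1)_{12}$. We have
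\begin{equation}\label{Meq}
M_x=[U_0,M]+[M_1,\sigma_3]M .
\end{equation}
On a fixed large circle $M=I+O(h)$, and $M_1$ is a contour integral over this circle. Repeated differentiation of (\ref{Meq}) gives $\|Q-1\|_j=O(h)$ for every $j$.

The limits $M(\pm\infty,\lambda)$ are given by the same construction with a diagonal matrix $G=\diag(B_1,B_2)$. Then in both domains
\[
P=\tfrac12(B_1+B_2)I+\frac{B_1-B_2}{2k}\,U_0 .
\]
This matrix does not depend on $x$, so the corresponding potential is a constant of modulus one. Moreover $\sigma_2P(-\lambda)\sigma_2=P(\lambda)$, because $U_0$ has this symmetry and $k$ is even. The matrix $M(\pm\infty)$ inherits the symmetry, which forces the constant to be real. It is close to $1$, so it equals $1$.

Thus $M(\pm\infty)$ commutes with $U_0$, and $M(\pm\infty)=ED_\pm E^{-1}$ with diagonal $D_\pm$. By the same symmetry the entries of $D_\pm$ are even in $\lambda$. Together with $D_\pm^\sharp D_\pm=I$ this shows that they have modulus one on all of $\Gamma$, \emph{including the cut}. Put
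\[
M_\pm(x)=M(x)M(\pm\infty)^{-1},\qquad F_Q^\pm=M_\pm Ee^{kx\sigma_3}=MEe^{kx\sigma_3}D_\pm^{-1}.
\]
Since $\det M$ does not depend on $x$, and $G$ is unitary for imaginary $k$, we get on $\Gamma$
\begin{equation}\label{FQ}
F_Q^-=F_Q^+D_Q,\qquad D_Q=D_+D_-^{-1}\in\DD,\qquad |F_Q^\pm|\le4|E| .
\end{equation}
Here $h$ is so small that $|R|\le2$.

Finally, let $\lambda_j=\sqrt{1+k_j^2}$ with $\re\lambda_j>0$. The matrix $M\prod(\lambda-\lambda_j^*)/(\lambda+\lambda_j)$ is inner, and its determinant has simple zeros $\lambda_j,\lambda_j^*$. We have proved the following.

\begin{proposition}\label{pairs}
Under condition (\ref{mass}) with small $h$, $Q$ is a regular $2N$-solitonic profile with poles $\lambda_j,\lambda_j^*$, and $\|Q-1\|_j=O(h)$ for every $j$. The bound does not depend on $N$, on the distances between the poles, or on the kernels of $G$.
\end{proposition}

For a band in $\Gamma_0$ the poles form pairs on opposite sides of the cut, as in \cite{GZ}.

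\section{Half of a superregular solution}\label{sec:half}

The profile $Q$ is reflectionless, but its right half is not. We now give this half a reflection coefficient with a prescribed direction. Denote
\[
X_c(f)=\begin{pmatrix}0&-cf^*\\f/c&0\end{pmatrix}.
\]
Let $f$ be continuous and supported in the interior of the band, with $|f|\le\tau\le h$. We regard it as a function of $s$. Put $f_L=e^{-2isL}\tilde f$, where $\tilde f$ is smooth, is supported in $J$, and satisfies $|\tilde f-f|\le\tau^2$. With $r=e^{-h}$, a small step $d$ and $\ell=2\pi/d$, we define the rational function
\begin{equation}\label{lattice}
m=\frac{(1-r^2)\,d}{4\pi i}\sum_{jd\in J}\frac{f_L(jd)}{jd+ih/\ell-s}.
\end{equation}
Write $f_L(s)=\int\hat f_L(y)e^{-isy}dy$. We use $1/\zeta=-i\int_0^\infty e^{i\zeta y}dy$ for $\im\zeta>0$ and the Poisson summation formula. For real $s$ they give
\[
m=-\frac{1-r^2}{2}\int\hat f_L(y)e^{-isy}\sum_{j:\ y+j\ell>0}e^{-isj\ell}e^{-h(y+j\ell)/\ell}\,dy .
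\]
The inner sum is bounded by $1/(1-r)$, and for $0<y<\ell$ it equals $e^{-hy/\ell}/(1-re^{-is\ell})$. Also $\hat f_L(y)=\hat f_0(y-2L)$. Taking first $L$ large and then $d$ small, we obtain uniformly for real $s$
\begin{equation}\label{mreal}
m=-\tfrac12zf_L+O(\tau^2),\qquad z=\frac{1-r^2}{1-re^{-is\ell}},\qquad |z-1|=r .
\end{equation}

In the variable $k=is$ the poles of $m$ lie in $\re k<0$, and the sum of the absolute values of its residues is $O(\tau)$. For $k\in\mathcal O$, (\ref{lattice}) is a Riemann sum for a multiple of the Cauchy integral of $f_L$. This integral tends to zero uniformly in $\mathcal O$ as $L\to\infty$. So we may also assume that $m=O(\tau^2)$ in $\mathcal O$.

We complete $m$ to an inner matrix by spectral factorization. Write $m=p_1/p_0$, where $p_0(k)$ is the monic common denominator in (\ref{lattice}), of degree $N$. The polynomial $p_0p_0^\sharp+p_1p_1^\sharp$ is positive on $i\R$. Hence it equals $pp^\sharp$, where $p=\prod(k+k_j^*)$ and $\re k_j>0$. We may assume that the $k_j$ are distinct. Indeed, the discriminant of $p_0p_0^\sharp+t^2p_1p_1^\sharp$ is nonzero at $t=0$, so it suffices to multiply $m$ by a suitable real number arbitrarily close to $1$. Put
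\begin{equation}\label{G}
G=\begin{pmatrix}1&-m^\sharp\\m&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&B\alpha^\sharp\end{pmatrix},
\qquad \alpha=\frac{p_0}{p},\qquad B=\prod_j\frac{k-k_j}{k+k_j^*}.
\end{equation}
All entries have the denominator $p$, and $\alpha\alpha^\sharp(1+mm^\sharp)=1$. Thus $G$ is inner and $\det G=B$.

Let us check (\ref{mass}). At distance $r_0$ or more from $iJ$ we have $mm^\sharp=O(\tau^2)$, so no $k_j$ lies there. The function $\alpha$ has no zeros or poles in $\re k\ge0$, and therefore
\begin{equation}\label{outer}
\log\alpha(k)=-\frac1{2\pi}\int\frac{\log(1+|m|^2)}{k-is}\,ds,\qquad \re k>0 .
\end{equation}
The coefficient of $1/k$ gives
\[
\sum_j\re k_j=\frac{Nh}{\ell}+\frac1{2\pi}\int\log(1+|m|^2)\,ds=O(h).
\]
So the construction of \S\ref{sec:pairs} applies.

The density in (\ref{outer}) is $O(\tau^2)$ in $L^1$. At distance more than $r_0$ from $iJ$ it continues analytically as $\log(1+mm^\sharp)=O(\tau^2)$. Hence $\alpha=1+O(\tau^2)$ in the right half of $\mathcal O$. By the identity $\alpha\alpha^\sharp(1+mm^\sharp)=1$, both $\alpha$ and $\alpha^\sharp$ are $1+O(\tau^2)$ in all of $\mathcal O$.

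Since $\alpha(k_j)\ne0$, no kernel of $G$ is the first coordinate axis. Consequently $G(-\infty,k)=\diag(1,B)$, and $G(0,k)-G(-\infty,k)=O(\tau^2)$ in $\mathcal O$. If the band lies in $\Gamma_\pm$, we take $x_0$ so large that $|G(-x_0,k)-G(-\infty,k)|\le\tau^2$ on $\mathcal O\cup i\R$. In either case $R(0)-R(-\infty)=O(\tau^2)$. It follows that
\begin{equation}\label{Mout}
M_-(0)=I+O(\tau^2)\quad\text{outside }\Omega_1\cup\Omega_2\text{ and on }\Gamma\setminus\Omega_1 .
\end{equation}
On $\Gamma\cap\Omega_1$ we have instead
\[
M_-(0)=R(-\infty)P(0)P(-\infty)^{-1}R(-\infty)^{-1}+O(\tau^2).
\]
Here $E^{-1}R(-\infty)E=D_-\diag(1,B)^{-1}$ is diagonal, unitary and equal to $I+O(h)$. Let $\zeta$ be the ratio of its second entry to the first. By (\ref{G}) and (\ref{mreal}),
\begin{equation}\label{Min}
E^{-1}M_-(0)^{-1}E=\frac{\diag(\alpha^*,\alpha)}{|\alpha|}\Bigl(I+X_c(e^{-2isL}g)\Bigr)+O(\tau^2),\qquad g=\tfrac12\zeta zf .
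\end{equation}
By (\ref{Mout}) this formula describes the whole arc that contains the band, apart from a neighborhood of $\lambda=1$, which is treated below. Since $|\zeta|=1$, we have $|1-\zeta/2|^2=\frac14+\frac12|1-\zeta|^2$. Therefore, for small $h$,
\begin{equation}\label{contr}
\bigl|1-\tfrac12\zeta z\bigr|\le\bigl|1-\tfrac12\zeta\bigr|+\tfrac r2=\frac{1+e^{-h}}2+O(h^2)\le1-\frac h4 .
\end{equation}

It remains to cut the profile. Choose $Y>0$ so large that $M_+(Y)=I+O(\tau^2)$ on $\Gamma$ and outside $\Omega_1\cup\Omega_2$. The matrices $M_\pm$ satisfy (\ref{Meq}). Gronwall's inequality on the large circle shows that $Q-1$ and each of its derivatives are $O(\tau^2)$ on $[-1,0]$ and on $[Y,Y+1]$. We define $\psi$ by keeping $Q-1$ on $[0,Y]$ and switching it off on these two intervals with a fixed smooth cutoff. By (\ref{FQ}),
\begin{gather}
S_\psi=e^{-kY\sigma_3}(E^{-1}Z_+E)e^{kY\sigma_3}\;D_Q\;(E^{-1}Z_-E),\label{Spsi}\\
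Z_-=M_-(0)^{-1}F_\psi^-(0)E^{-1},\qquad Z_+=Ee^{kY\sigma_3}F_\psi^+(Y)^{-1}M_+(Y).\nonumber
\end{gather}
The entire factors $F_\psi^-(0)E^{-1}$ and $Ee^{kY\sigma_3}F_\psi^+(Y)^{-1}$ are $I+O(\tau^2)$ for $|\re\lambda|\le2$. In particular, $Z_\pm$ are analytic and equal to $I+O(\tau^2)$ in a fixed disc around $\lambda=1$. We add correctors of size $O(\tau^2)$ on $[-2,-1]$ and $[Y+1,Y+2]$ so that both matrices $Z_\pm(1)$ commute with $\Lambda$. All the preceding estimates remain valid, and now $\beta_\pm=O(\tau^2)$.

Near $\lambda=1$ the errors are $O(\tau^2)$ in the sense of (\ref{norm}), by (\ref{branch}). For large $\lambda$ the appropriate column of $F_Q^\pm$ is slow, with uniform remainders. Indeed, its ratio solves (\ref{ric}), and it is analytic and bounded in a fixed neighborhood of infinity, where it vanishes. The same column of $F_\psi^\pm$ is uniformly slow at the corresponding point $0$ or $Y$, which is within distance $2$ of a constant part of $\psi$. Hence the off-diagonal entries of $E^{-1}Z_\pm E$ are both $O(\tau^2)$ and $O(|\lambda|^{-4n-8})$. By (\ref{interp}) they are $O(\tau^{3/2})\omega$.

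By (\ref{FQ}), $|F_\psi^-|\le8|E|$ on $[0,Y]$. On an interval of length $2$ a solution with $\lambda\in\Gamma$ grows by at most $e^2$, and $|S_\psi|\le2$. So $H(\psi)\le60$. Finally we rotate $\psi$ to make $\beta_-=0$ and translate it by $L$. The translation multiplies $S_{21}$ by $e^{2isL}$ and $S_{12}$ by $e^{-2isL}$. Collecting (\ref{Mout})--(\ref{Spsi}), we arrive at the following statement.

\begin{proposition}\label{step}
Fix a band and $c$, and let $h$ be sufficiently small. Let $f$ be continuous and supported in the interior of the band, with $|f|\le\tau\le h$. Then there is $\psi\in\PP$, equal to $1$ on any prescribed left half-line, such that
\begin{gather*}
\|\psi-1\|_n=O(h),\qquad \beta_+=O(\tau^2),\qquad H(\psi)\le60,\\
S_\psi=D\bigl(I+X_c(g)+\Xi\bigr),\qquad D\in\DD,\qquad \|\Xi\|_\omega=O(\tau^{3/2}),
\end{gather*}
where $g$ is continuous and $|f-g|\le(1-h/4)|f|$ on $\Gamma$.
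\end{proposition}

Two features will be essential. The estimates do not depend on how fast $f$ oscillates, and the bound for $H$ does not depend on the band.

\section{Singular points of the continuous spectrum}\label{sec:sing}

A band cannot contain the points $\lambda=0$ and $\lambda=1$. We remove the reflection at these points separately.

Fix $\delta>0$. Consider smooth potentials $\psi$ on intervals of arbitrary length, equal to $1$ near both ends, with $\|\psi-1\|_n<\delta$. Let $T(\lambda)$ be the transfer matrix of (\ref{ZS}) over the interval. The pairs $(T(1),T(0))$ form a semigroup $\mathfrak S$ in $SL(2,\C)\times SU(2)$. We claim that it is the whole group.

Consider the map $\psi\mapsto(T(1),T(0))$ on the interval $[0,3]$, at first without the smallness condition. Let $\mathbf T(x)$ be the pair of transfer matrices from $0$ to $x$. After left translation, the range of the derivative of this map is the real span of $\mathbf T(x)^{-1}Y_j\mathbf T(x)$, where $Y_j=(i\sigma_j,i\sigma_j)$, $j=1,2$. Take $\psi=0$ on $[1,2]$ and $\psi=1$ elsewhere. One-sided differentiation at $x=1$ shows that the range contains, up to a common conjugation, all the vectors $\ad_{\mathbf U}^qY_j$ with $\mathbf U=(\sigma_3,0)$ or $\mathbf U=(\Lambda,i\sigma_2)$.

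The first choice of $\mathbf U$, with $q=0,1,2$, gives all off-diagonal pairs. Modulo these, the second choice gives
\[
\ad_{\mathbf U}Y_1\equiv(2i\sigma_3,2i\sigma_3),\qquad
\ad_{\mathbf U}^2Y_2\equiv(4\sigma_3,0),\qquad
\ad_{\mathbf U}^3Y_1=(0,-8i\sigma_3).
\]
So the derivative has full rank. By continuity in $L^1$, it has full rank at some smooth real potential equal to $1$ near the ends. The map is real analytic along lines, so such potentials are dense among the smooth real ones.

For real $\psi$ we have $T(1)\in SL(2,\R)$. If $\psi=1+tb$ with a nonzero bump $b\ge0$, then $\tr T(1)=2-6t\int b+O(t^2)$. Hence there is a real $\psi$ with $\|\psi-1\|_n<\delta$, with $|\tr T(1)|<2$, and with derivative of full rank. Its image is an interior point of $\mathfrak S$ and lies in a compact torus. Elements of finite order are dense in this torus, so one of them is interior to $\mathfrak S$. Then the identity is interior as well. Since the group is connected, the claim follows.

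Now let $\varphi\in\PP$. From here on $T(\lambda)$ denotes the transfer matrix across the whole nonconstant part, with the constant gauges $e^{i\beta_\pm\sigma_3/2}$ removed. Thus $S$ differs from $E^{-1}TE$ by factors from $\DD$. By attaching potentials of the above kind we can give $(T(1),T(0))$ any values in succession. We lead it through three values $(e^{a_j\sigma_1},I)$, $j=1,2,3$, and end at $(I,I)$. Note that $e^{-a_j\sigma_1}\Lambda e^{a_j\sigma_1}=\mu_j\Lambda$ with $\mu_j=e^{2a_j}$. We choose $a_j\in\C$ so that the numbers $\mu_j^{-1}-\mu_j$ are the three cube roots of unity.

Whenever $T(1)=e^{t\Lambda}$ with $t\in\C$, differentiation of (\ref{ZS}) in $\lambda$ gives
\begin{equation}\label{jet}
\frac{d}{d\lambda}\tr\bigl[(\sigma_3+i\lambda\sigma_2)T\bigr]\Big|_{\lambda=1}
=-2t+\int\tr\bigl[T(x,1)\Lambda T(x,1)^{-1}\sigma_3\bigr]dx,
\end{equation}
where $T(x,1)$ is the transfer matrix up to $x$. Insert a piece of unperturbed condensate of length $L_j\ge0$ at the $j$th intermediate point. This multiplies $T(1)$ on the right by $e^{\mu_jL_j\Lambda}$, and $T(0)$ continues to commute with $U_0(0)$. The integrand in (\ref{jet}) equals $2/\mu_j$ on the inserted piece and is unchanged elsewhere. So the three insertions add $2\sum L_j(\mu_j^{-1}-\mu_j)$ to (\ref{jet}), and we can choose them to make (\ref{jet}) zero.

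By (\ref{branch}), $S$ is now bounded and $S^o=O(s^2)$ as $\lambda\to1$. Also $S^o\to0$ as $\lambda\to0$, and $S^o$ decreases rapidly at infinity. This gives the next statement.

\begin{proposition}\label{sing}
Every potential in $\PP$ can be approximated in $\|\cdot\|_n$ by potentials in $\PP$ for which $S$ is bounded and $S^o=o(\omega)$ at both ends of each arc of $\Gamma$.
\end{proposition}

\section{Annulation of reflection}\label{sec:annul}

Let $\varphi_1$ be a potential given by Proposition~\ref{sing}, and let $S_1$ be its scattering matrix. We first factorize $S_1$ and then cancel the factors one by one.

Let $\mathcal X$ be the space of continuous off-diagonal matrix functions on $\Gamma$ that are anti-Hermitian on $\Gamma_\pm$ and are $o(\omega)$ at the ends of the arcs. Let $\Delta$ stand for any bounded continuous diagonal function with determinant one that is unitary on $\Gamma_\pm$. Conjugation by $\Delta$ preserves $\mathcal X$. Hence the finite products $\Delta e^{X_q}\cdots e^{X_1}$ with $X_j\in\mathcal X$ form a group. We show that it contains $S_1$.

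A matrix $S$ with determinant one and small $S_{12}S_{21}$ can be written as $\Delta e^X$ with
\[
\Delta=\frac{S^d}{\cosh\varrho},\qquad X=\frac{\varrho}{\sinh\varrho}\,\Delta^{-1}S^o,\qquad \sinh^2\varrho=S_{12}S_{21},
\]
where $\varrho$ is small. If $S$ is unitary, so are both factors. We apply this to $S_1$ near the ends of the arcs and extend $\Delta$ and $X$ continuously to all of $\Gamma$. On each arc, $S_1(\Delta e^X)^{-1}$ equals $I$ outside a compact subarc. It is a loop in $SL(2,\C)$ or in $SU(2)$, and these groups are simply connected. Subdividing a contraction of the loop, we write it as a finite product of loops close to $I$. Each of these is again of the form $\Delta e^X$. So $S_1$ and $S_1^{-1}$ belong to the group, and there are $X_1,\dots,X_q\in\mathcal X$ such that
\begin{equation}\label{W}
WS_1\ \text{is diagonal},\qquad W=e^{X_q}\cdots e^{X_1}.
\end{equation}

Fix $\delta>0$. Cutting off the $X_j$ near the ends of the arcs changes $W$ arbitrarily little in $\|\cdot\|_\omega$. After this they are supported in the interiors of three bands, one in each arc. Each $X_j$ is then a sum of four terms $X_c(f)$. Two of them live on $\Gamma_\pm$ and have $c=1$. The other two live on $\Gamma_0$ and are found from
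\[
X=X_2(f)+X_{1/2}(f'),\qquad -X_{12}^*=2f+\tfrac12f',\qquad X_{21}=\tfrac12f+2f' .
\]
(Here the subscripts $2$ and $1/2$ are the values of $c$.) By the Lie--Trotter formula, for all large $\nu$ the matrix $W$ is within $\delta$, in $\|\cdot\|_\omega$, of a product of $4q\nu$ factors
\begin{equation}\label{trotter}
I+X_c(f),\qquad |f|\le K_1/\nu .
\end{equation}
The constant $K_1$ depends only on the original $X_j$ and not on the cutoff. All partial products are bounded pointwise by $e^{8qK_1}$.

Next we fix $h$ so small that Proposition~\ref{step} applies to the three bands and gives $\|\psi-1\|_n<\delta/2$. For the rest of this section the constants in $O(\cdot)$ may depend on $K_1$, $q$, the bands and $h$, but not on $\nu$.

We attach the potentials of Proposition~\ref{step} one after another. Suppose that the scattering matrix obtained so far is $DW'S_1$ with $D\in\DD$, and let $f$ be given. The matrix $DX_c(f)D^{-1}$ is again of the form $X_c(\cdot)$, with an argument of the same modulus as $f$. We apply Proposition~\ref{step} to this argument. By (\ref{attach}), the new scattering matrix is
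\[
D'\bigl(I+X_c(g)+\Xi\bigr)W'S_1,\qquad D'\in\DD,\quad |f-g|\le(1-h/4)|f|,\quad \|\Xi\|_\omega=O(\tau^{3/2}).
\]

To produce one factor (\ref{trotter}) we repeat this step with $f_0=f$, $f_{j+1}=f_j-g_j$ and $\tau_j=(1-h/4)^jK_1/\nu$. We stop when $\tau_j\le\nu^{-2}$. Then
\[
\sum g_j=f+O(\nu^{-2}),\qquad \sum\tau_j=O(\nu^{-1}),\qquad \sum\tau_j^{3/2}=O(\nu^{-3/2}),\qquad \sum\tau_j^2=O(\nu^{-2}).
\]
So these steps multiply $W'$ by $I+X_c(f)+O(\nu^{-3/2})$ in the norm $\|\cdot\|_\omega$. Their partial products are $I+O(\nu^{-1})$, and the phase of the condensate drifts by $O(\nu^{-2})$.

We do this for all $4q\nu$ factors. The final $W'$ differs from their product by $O(\nu^{-1/2})$, and the total drift of the phase is $O(\nu^{-1})$. For large $\nu$ every intermediate $W'$ is bounded pointwise by $2e^{8qK_1}$. By (\ref{attach}), this bounds $H$ independently of $\delta$; note that $H(\varphi_1)$ is finite because $S_1$ is bounded. The attached pieces occupy disjoint intervals, so the potential has changed by less than $\delta$ in $\|\cdot\|_n$. By (\ref{W}), the off-diagonal part of the final scattering matrix is at most $2\delta\|S_1\|_\omega\,\omega$. Renaming $\delta$, we obtain the following.

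\begin{proposition}\label{annul}
Let $\varphi_1$ be as in Proposition~\ref{sing}. There is a constant $K$ such that for every $\delta>0$ one can find $\varphi\in\PP$ with $\|\varphi-\varphi_1\|_n<\delta$ and
\begin{equation}\label{hyp}
\|\varphi\|_n\le K,\qquad H(\varphi)\le K,\qquad |S|\le K,\qquad |S^o|\le\delta\omega\quad\text{on }\Gamma .
\end{equation}
\end{proposition}

\section{Removal of the residual reflection}\label{sec:rest}

Let $\varphi\in\PP$ satisfy (\ref{hyp}) with $\delta$ small in terms of $K$. We turn it into an exact solitonic profile. After a constant rotation, $\beta_-=0$.

For $\lambda\notin\Sigma$ put $\kappa=\sqrt{\lambda^2-1}$ with $\re\kappa>0$. Let $e_\pm$ be eigenvectors of $U_0$ with eigenvalues $\pm\kappa$ and $\det(e_+,e_-)=1$. Let $\Psi_l$ be the solution equal to $e_+e^{\kappa x}$ on the far left, and let $\Psi_r$ be the solution equal to $e^{i\beta_+\sigma_3/2}e_-e^{-\kappa x}$ on the far right. Define
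\[
a=\det(\Psi_l,\Psi_r),\qquad \chi=(\Psi_l,\Psi_r/a)\,e^{-\kappa x\sigma_3}(e_+,e_-)^{-1}.
\]
Neither depends on the normalization of $e_\pm$. The function $a$ is analytic off $\Sigma$, and its zeros are the eigenvalues of (\ref{ZS}). We have $\det\chi=1$, $\chi_x=U\chi-\chi U_0$, and $\chi(\lambda)=\sigma_2\chi(-\lambda^*)^*\sigma_2$. The usual Volterra equations \cite{BK} give $\chi\to I$ and $|a|\to1$ as $\lambda\to\infty$, uniformly up to $\Sigma$.

On the sides of $\Gamma$ where $\kappa=k$ and $\kappa=-k$, the boundary values of $a$ are $S_{11}$ and $S_{22}$. Those of $\chi$ are
\begin{equation}\label{bv}
\chi_\pm=F^-V_\pm E^{-1}e^{-xU_0},\qquad
V_+=\begin{pmatrix}1&-S_{12}/S_{11}\\0&1\end{pmatrix},\quad
V_-=\begin{pmatrix}1&0\\-S_{21}/S_{22}&1\end{pmatrix}.
\end{equation}
By (\ref{hyp}) and $\det S=1$, both $|S_{11}|$ and $|S_{22}|$ are at least $1/(2K)$. The matrices $EV_\pm E^{-1}$ are bounded, because $|E|^2\omega$ is bounded. So for fixed $x$ the matrices $\chi_\pm$ are bounded near $\lambda=1$. There $a$ and $\chi$ are meromorphic functions of $\kappa$, hence they are regular at $\kappa=0$, and $a\ne0$. At the other points of $\overline\Gamma$ they continue analytically from each side. It follows that $\chi$ is bounded near $\Sigma$, and that $a$ has finitely many zeros $\lambda_j$ in $\re\lambda>0$.

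We may assume that these zeros are simple. To see this, attach $e^{i\vartheta}$ with $\vartheta=tb'$, where $b\ge0$ is a narrow bump, and then attach a corrector. The integral (\ref{lin}) vanishes for this $\vartheta$, so the corrector is $O(t^2)$. By (\ref{branch}) and (\ref{interp}), the scattering matrix of the attached part tends to $I$ in $\|\cdot\|_\omega$ as $t\to0$. Thus (\ref{hyp}) persists with $8K$ and $2\delta$. By the maximum principle $a$ changes uniformly little, so all its new zeros are close to the old ones.

The first variation of $a$ is $-\frac i2\int\vartheta'\det(\sigma_3\Psi_l,\Psi_r)dx$. At $\lambda_j$ the two solutions are proportional, and both components of $e_-$ are nonzero. So the variation is a nonzero multiple of $t\int b''e^{-2\kappa(\lambda_j)x}dx$, which does not vanish if $b$ is narrow. A zero of multiplicity $q\ge2$ therefore splits into zeros at distance of exact order $|t|^{1/q}$ from it. At these points $\partial_\lambda a$ has exact order $|t|^{1-1/q}$, so they are simple.

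Now consider the jump
\[
V=\chi_+\chi_-^{-1}=F^-V_+V_-^{-1}(F^-)^{-1},\qquad V_x=[U,V],
\]
extended to $(-1,0)$ by symmetry. Since $|(F^-)^{-1}|=|F^-|\le H|E|$, we have $|V-I|\le C(K)\delta|E|^2\omega$. Consequently, \emph{for all $x$},
\[
|\partial_x^j(V-I)|\le C(K)\,\delta\,(1+|\lambda|)^{j-n-2},\qquad 0\le j\le n .
\]
Also $V-I$ is a smooth function of $x$ with values in $L^1\cap L^\infty$, because $S^o$ decreases rapidly. For small $\delta$ the problem $R_-=R_+V$ on $\Sigma$ is solvable for all $x$, and $\|R_1\|_n\le C(K)\delta$. By uniqueness $R$ has the same symmetry as $\chi$.

The matrix $\tilde\chi=R\chi$ has equal $L^2$ boundary values on the two sides of $\Sigma$. As $\chi$ is bounded near $\Sigma$, Morera's theorem shows that $\tilde\chi$ is analytic there. For large $\lambda$ it is $O(1+|\re\lambda|^{-1/2})$, and averaging over unit discs shows that it is bounded. So $\tilde\chi$ is rational, with $\tilde\chi(\infty)=I$. Its determinant $\det R$ has no poles and equals one. Hence $\tilde\chi^\sharp\tilde\chi=I$. In the identity
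\[
(\tilde\chi_x+\tilde\chi U_0)\tilde\chi^{-1}=(R_x+RU)R^{-1}
\]
the left side is rational and regular on $\Sigma$, while the right side is regular off $\Sigma$. Therefore $\tilde\chi$ dresses the condensate into a potential $\tilde\varphi$. Letting $\lambda\to+\infty$ on the right side gives
\[
\tilde\varphi=\varphi-2(R_1)_{12}.
\]

It remains to bring this dressing to the form of \S\ref{sec:dress}. Let $\chi_c$ be the inner matrix with kernels $e_+(\lambda_j)$. It does not depend on $x$, and it dresses the condensate into a constant $e^{i\beta}$. The matrix $(\det\chi_c)\tilde\chi$ is inner. It annihilates $e_+(\lambda_j)$ at $\lambda_j$, because $\tilde\chi e_+=R\Psi_le^{-\kappa x}$ has no pole. So $(\det\chi_c)\tilde\chi\chi_c^{-1}$ is inner, has determinant $\det\chi_c$, and dresses $e^{i\beta}$ into $\tilde\varphi$. We have proved the following.

\begin{proposition}\label{rest}
If $\varphi\in\PP$ satisfies (\ref{hyp}) with $\delta\le\delta_0(K)$, then there is a solitonic profile $\tilde\varphi$ with $\|\tilde\varphi-\varphi\|_n\le C(K)\delta$. Its poles are eigenvalues of a potential within $\delta$ of $\varphi$ in $\|\cdot\|_n$.
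\end{proposition}

\section{Completeness of solitonic solutions}\label{sec:main}

We now assemble the main result. Let $\varphi_0\in C^n(\R)$ have limits of modulus one at $\pm\infty$, and let its derivatives of orders $1,\dots,n$ tend to zero there. By cutting off and smoothing we approximate it by a potential in $\PP$. We replace that potential by the potential $\varphi_1$ of Proposition~\ref{sing}. This fixes $K$. Since $K$ does not depend on $\delta$, Propositions~\ref{annul} and~\ref{rest} give solitonic profiles $\tilde\varphi$ arbitrarily close to $\varphi_1$.

The limits of $\tilde\varphi$ at infinity may differ slightly from those of $\varphi_0$. To adjust them we add one soliton with a new pole
\[
\lambda_0=\tfrac12(\xi+\xi^{-1}),\qquad 2\le|\xi|\le3,\qquad \arg\xi=\pm(\tfrac\pi2-\eta),
\]
where $\eta>0$ is small. Its kernel is spanned by a solution that grows at both infinities. By (\ref{dress}) and (\ref{factor}) the potential changes by $4\re\lambda_0\,\Pi_{12}$. This is $O(\eta)$ in $\|\cdot\|_n$, since $\Pi_x$ is a polynomial in $\Pi$, $U$ and $U^\dagger$. Up to the constant gauges, the kernel tends to $(\xi,-1)$ at $+\infty$ and to $(-1,\xi)$ at $-\infty$. The limits of the potential are therefore multiplied by $-e^{2i\arg\xi}$ and $-e^{-2i\arg\xi}$, and their ratio by $e^{\mp4i\eta}$. A suitable choice of $\eta$ and of the sign, followed by a small constant rotation, makes both limits exact.

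Next we locate the poles. The pole $\lambda_0$ is close to $i\R$. Each of the others is an eigenvalue of $\mathcal L_\varphi=\sigma_3(\partial_x-u)$ for a potential $\varphi$ arbitrarily close to $\varphi_0$ in $\|\cdot\|_n$. Since $\sigma_3\partial_x$ is skew-adjoint, $|\re\lambda|\le\|\varphi\|_0$. The eigenfunction also satisfies $\Psi_{xx}=(\lambda^2-|\varphi|^2+u_x)\Psi$, which gives $2|\re\lambda\,\im\lambda|\le\|\varphi\|_1$. So the eigenvalues with $\re\lambda\ge\varepsilon$ lie in a fixed compact set. On the part of this set at distance at least $\varepsilon$ from the spectrum of $\mathcal L_{\varphi_0}$, the resolvent of $\mathcal L_{\varphi_0}$ is bounded. For small $\|\varphi-\varphi_0\|_0$ that part contains no eigenvalues of $\mathcal L_\varphi$. The spectrum of $\mathcal L_{\varphi_0}$ consists of $\Sigma$ and its eigenvalues, so we have proved our main theorem.

\begin{theorem}\label{main}
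Let $n\ge1$. Let $\varphi_0\in C^n(\R)$ have limits of modulus one at $\pm\infty$, and let its derivatives of orders $1,\dots,n$ tend to zero there. For every $\varepsilon>0$ there is a solitonic profile $\tilde\varphi$ with the same limits at $\pm\infty$ such that
\[
\|\tilde\varphi-\varphi_0\|_n<\varepsilon .
\]
Its poles are distinct, lie off $\Sigma$, and are within $\varepsilon$ of the spectrum of $\mathcal L_{\varphi_0}$.
\end{theorem}

By smoothing, the uniform closure of the set of solitonic profiles is exactly the set of continuous functions with limits of modulus one at $\pm\infty$. If $\varphi_0\to1$ at both ends, the approximating solutions are regular. If in addition $\varphi_0-1$ is small, they are superregular.

To follow the evolution we use the modulation space $M^{\infty,1}$. Its norm is the sum of the uniform norms of the pieces of a function in a smooth decomposition into unit frequency intervals. It is a Banach algebra, it embeds in the bounded continuous functions, and the free Schr\"odinger group acts on it strongly continuously \cite{BGOR,BO}. It contains $H^1$ continuously. Its norm is also bounded by $C\|\cdot\|_2$, where $\|\cdot\|_2$ is the $C^2$ norm of \S\ref{sec:dress}, because the $j$th piece is then $O((1+|j|)^{-2})$.

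Since $C_c^\infty$ is dense in $H^1$, Theorem~\ref{main} with $n=2$ shows that every function in $1+H^1$ is a limit in $M^{\infty,1}$ of solitonic profiles with limits $1$. A solution in $1+C([-T,T];H^1)$ and a solitonic solution both satisfy the Duhamel equation in $C([-T,T];M^{\infty,1})$. The cubic term is Lipschitz on bounded sets of this algebra. By Gronwall's inequality, as long as the distance between the two solutions is at most one, it is bounded by a fixed multiple of its initial value. If the initial distance is small enough, this holds on all of $[-T,T]$. We obtain the following.

\begin{theorem}\label{time}
Let $\varphi\in1+C([-T,T];H^1(\R))$ solve (\ref{NLSE}) with $A=1$. For every $\varepsilon>0$ there is a regular solitonic solution $\tilde\varphi$ such that
\[
\sup_{x\in\R,\ |t|\le T}|\tilde\varphi(x,t)-\varphi(x,t)|<\varepsilon .
\]
\end{theorem}

According to a recent preprint of A.~Athanassoulis \cite[Theorem 1]{Ath}, every initial condition in $1+H^1$ generates such a solution for all $T$. For a smooth localized perturbation without eigenvalues, the poles of $\tilde\varphi$ can all be taken within $\varepsilon$ of $\Sigma$. Thus the wedge of \cite{BM} is reproduced, up to any given time, by solutions that carry no radiation.

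\section{Failure of mean-square approximation}\label{sec:L2}

The tails used above are weak but long. We show that their $L^2$ norm cannot be made small.

Fix an equilateral triangle in $\re\lambda\ge0$ whose base is a compact subarc of $\Gamma_+$. In it $\re k$ is comparable to $\re\lambda$. Consider a potential $1+v$ with $v\in L^1\cap L^2$ and small $\|v\|_{L^2}$. Its scattering matrix is defined by the asymptotics at $\pm\infty$. The matrix $E^{-1}UE$ has diagonal part $(k-\re v/k)\sigma_3$ and off-diagonal entries $b_1,b_2=O(|v|)$. Write the first column of $E^{-1}F^-$ as $(y_1,y_2)\exp(kx-k^{-1}\int_{-\infty}^x\re v)$. Then
\[
y_1'=b_1y_2,\qquad y_2'=-2(k-\re v/k)\,y_2+b_2y_1,\qquad (y_1,y_2)(-\infty)=(1,0).
\]
We have $\re(1/k)=O(\re k)$ and $\int_{x'}^x|v|\le\|v\|_{L^2}\sqrt{x-x'}$. So the propagator of the second equation is $O(e^{-(x-x')\re k})$. Young's and Gronwall's inequalities give, for $y=y_1(+\infty)$,
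\[
|y-1|\le\exp\bigl(C\|v\|_{L^2}^2/\re k\bigr)-1 .
\]

The function $y$ is analytic in the triangle and continuous on its closure. On the base $|y|^2=1-|S_{21}|^2$. Let $\varpi$ be the harmonic measure at the center. Its density vanishes quadratically at the corners, so $1/\re k$ is $\varpi$-integrable on the two other sides. Subharmonicity of $\log|y|$ now gives
\begin{equation}\label{sum}
\int_{\rm base}|S_{21}|^2\,d\varpi\le C\|v\|_{L^2}^2 .
\end{equation}

Suppose that $\varphi_0-1\in C_c^\infty$ and that solitonic profiles $\varphi_j$ satisfy $\|\varphi_j-\varphi_0\|_{L^2}\to0$. Each $\varphi_j$ then tends exponentially to $1$ at both ends. Its scattering matrix is diagonal, since its Jost matrices are $\chi(x)\chi(\pm\infty)^{-1}Ee^{kx\sigma_3}$ and $\chi(+\infty)\chi(-\infty)^{-1}$ commutes with $U_0$.

Split the line into an interval containing the support of $\varphi_0-1$ and two half-lines. On the base, the scattering matrix of $\varphi_j$ is the product of three unitary matrices. By (\ref{sum}) the off-diagonal parts of the two outer factors tend to zero in $L^2(\varpi)$. The middle factor tends uniformly to $S_{\varphi_0}$. Hence $S_{\varphi_0}$ is diagonal on the base.

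It follows that the entire matrix $Z=ES_{\varphi_0}E^{-1}$ commutes with $U_0$ for all $\lambda$. Then $\Psi_r$ is proportional to $e_-e^{-\kappa x}$ on the far left, so the matrix $\chi$ of \S\ref{sec:rest} equals $F^-E^{-1}e^{-xU_0}$. It is entire and tends to $I$. So $\chi=I$ and $\varphi_0=1$. This proves the last theorem.

\begin{theorem}\label{L2}
A nonzero smooth compactly supported perturbation of the condensate lies at a positive $L^2$ distance from the set of all solitonic profiles.
\end{theorem}

\section{Conclusion}

We have shown that regular solitonic solutions approximate every localized perturbation of the condensate, uniformly in space and on finite intervals of time. In this sense the scenario of \cite{GZ} extends from a special family of small perturbations to all of them. This is consistent with \cite{BF,BM}. The presence of radiation can be detected in the mean-square norm, by Theorem~\ref{L2}, but it cannot be detected in the uniform norm, by Theorem~\ref{main}.

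The result has three limitations. We use poles near the stable part $i\R$ of the continuous spectrum as well as near the cut, and we do not claim that the poles of the final solution are exactly paired. The approximation is not asserted uniformly for all time, since the weak tail is itself subject to the instability. Finally, the proof gives no useful bound for the number of solitons. How this number must grow with the accuracy and with the time interval remains open.

\end{document}
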